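\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\xhdr}[1]{\paragraph{#1.}}

\title{The exact cost of reputation-based bias in school choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A student who dislikes being rejected may use her applications poorly, however many she has. Kleinberg, Oren, Ryu and Tardos modeled this with a bias parameter $\gamma>0$. They proved that the biased student's expected payoff stays bounded away from the rational limit of $1/2$, so that a rational student with finitely many applications does better. For small $\gamma$, their bound certifies a loss of order $\gamma$ and calls for order $1/\gamma$ rational applications.

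We find the best possible constants in this theorem for every $\gamma>0$. The biased student's optimal portfolio is unique, and her payoff increases strictly with her budget to a limit $p^*(\gamma)$, which we express exactly through an explicit entire function. The loss is $\frac{2\sqrt2}{15}\sqrt\gamma+O(\gamma^{3/2})$. For every $\gamma$, the number of rational applications needed to beat the limit is within one of $\lfloor 15/\sqrt{32\gamma}\rfloor$. We extend the square-root law, with its sharp constant, to every market in which the value of a school is a continuous nondecreasing function of its rejection probability. We also disprove the conjecture that slightly biased students overshoot above $2/3$: the threshold tends to $(1+\sqrt{13})/6$.
\end{abstract}

\section{Introduction}

A college applicant who does not know her own strength protects herself by applying to schools of several levels of selectivity. If she cares only about where she enrolls, a long enough list removes nearly all of the cost of her uncertainty. If she also minds rejection, then each application has a price even when it is free to send, and a long list need not be a good one. This paper determines how much she loses as a result.

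We work in the model of Kleinberg, Oren, Ryu and Tardos~\cite{KORT}, which builds on that of Ali and Shorrer~\cite{AS}. The student's strength is uniform on $[0,1]$. School $x\in[0,1]$ is worth $x$ and admits her when her strength is at least $x$. Her \emph{payoff} is the expected value of the best school that admits her. A rational student maximizes this payoff, and with $k$ applications obtains $\frac{k}{2(k+1)}$. A \emph{$\gamma$-biased} student maximizes her payoff minus a subjective cost of $\gamma x^2(1-x)$ for each school $x$ on her list.

The main theorem of \cite[Section 5.3]{KORT} bounds the biased student's payoff by a constant $p(\gamma)<1/2$ that does not depend on her budget. A rational student with some finite number $k(\gamma)$ of applications therefore beats her. For $\gamma<1/3$, the constants in that proof satisfy $\frac12-p(\gamma)\le\frac32\gamma$ and $k(\gamma)\ge\frac1{3\gamma}$. We know of no later improvement. Let $p^*(\gamma)$ and $k^*(\gamma)$ denote the best possible constants.

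\xhdr{Our results: The exact ceiling}
We show that the biased student has a unique optimal portfolio for each budget (Section~\ref{sec:prelim}), and that every additional application strictly raises her payoff (Section~\ref{sec:exact}). The second fact is not automatic, since payoff is not what she maximizes; indeed, it fails in other markets. It identifies $p^*(\gamma)$ as the payoff of a single infinite portfolio, for which we solve. This gives exact formulas for $p^*(\gamma)$ and $k^*(\gamma)$ for all $\gamma>0$ (Theorem~\ref{thm:exact}).

The answer is always close to an elementary expression. In Section~\ref{sec:sqrt} we prove that
\[
\left|\frac{1}{1-2p^*(\gamma)}-\frac{15}{\sqrt{32\gamma}}\right|<\min\{1,\,2\sqrt\gamma\}
\qquad\text{for every }\gamma>0 .
\]
The integer part of the first fraction is $k^*(\gamma)$. Thus the loss has order $\sqrt\gamma$, and order $1/\sqrt\gamma$ rational applications are necessary and sufficient to beat an unlimited biased student. At $\gamma=0.01$, for example, the bound of \cite{KORT} asks for more than $90$ rational applications, and the correct number is $26$.

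\xhdr{Our results: Other markets, and overshooting}
The square root does not come from uniform strengths or linear values. Suppose that the school with rejection probability $x$ is worth $v(x)$, for any continuous nondecreasing $v\ge0$ on $[0,1]$. In Section~\ref{sec:general} we show that the loss that no budget can remove is
\[
\sqrt{\gamma/2}\int_0^1\sqrt{x(1-x)\,v(x)\,v'(x)}\,dx+o(\sqrt\gamma).
\]
We also find the asymptotic loss for every budget of order $1/\sqrt\gamma$. Finally, Section~\ref{sec:over} settles, in the negative, the conjecture of \cite{KORT} on which applications a small bias pushes upward.

\section{Background \& related work}

\subsection{Application portfolios and loss aversion}
Chade and Smith~\cite{CS} studied simultaneous applications with independent admissions decisions. Ali and Shorrer~\cite{AS} let the decisions depend on a common score, which accounts for the use of both reach and safety schools. The behavioral term of \cite{KORT} draws on the expectations-based reference points of K\H{o}szegi and Rabin~\cite{KR}. These had been applied to centralized matching by Dreyfuss, Heffetz and Rabin~\cite{DHR} and by Meisner and von Wangenheim~\cite{MW}.

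The model, the first-order conditions, and the observation that the gaps between applications first rise and then fall all come from \cite{KORT}. That paper bounds the payoff by counting applications above a fixed level. It also observes numerically that portfolios and payoffs stabilize as the budget grows; Corollary~\ref{cor:limit} proves this convergence.

\subsection{Nonlinear recurrences and quantization}
Several of our tools are borrowed from other areas. Lemma~\ref{lem:comparison} adapts the principle that a stable solution of an equation with a convex nonlinearity is its minimal solution; see \cite{MMT} for a version on graphs. Proposition~\ref{prop:monotone} uses a discrete Sturm comparison. The first-order conditions define a H\'enon map, and the series in Theorem~\ref{thm:exact} is the classical parametrization of its stable manifold \cite{FR,Hub}.

Section~\ref{sec:general} uses the point-density method of high-resolution quantization \cite{BW,GN}, in a Lagrangian form as in \cite{GLL}. The asymptotic loss of a \emph{rational} student, which we derive along the way, is a formula of this classical type and is not claimed as new. Reznik~\cite{Rez} studies the same one-sided loss in adaptive streaming.

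\section{The model}\label{sec:model}

Let $c(x)=x^2(1-x)$. On $[0,1]$ the derivative $c'(x)=2x-3x^2$ lies in $[-1,\frac13]$, and it is negative exactly when $x>\frac23$. A \emph{$k$-portfolio} is a sequence $1=x_0\ge x_1\ge\dots\ge x_k\ge0$, with $x_i=0$ for $i>k$. The student applies to $x_1,\dots,x_k$. For $i\ge1$, write
\[
\Delta_i=x_{i-1}-x_i,\qquad m_i=\frac{x_{i-1}+x_i}{2},\qquad
Q(x)=\sum_{i\ge1}\Delta_i^2,\qquad C(x)=\sum_{i\ge1}c(x_i).
\]
We call the $\Delta_i$ \emph{gaps}, and use the same notation for infinite nonincreasing sequences that tend to $0$. Since $\sum\Delta_i=1$ and $\sum m_i\Delta_i=\frac12$, the payoff is
\[
W(x)=\sum_{i\ge1}x_i\Delta_i=\frac{1-Q(x)}2 .
\]
A $\gamma$-biased student maximizes $W-\gamma C$. Equivalently, she minimizes
\[
E(x)=\tfrac12Q(x)+\gamma C(x).
\]
We call a minimizer among $k$-portfolios \emph{optimal}; one exists by compactness. For $\gamma=0$ the unique minimizer has $k+1$ equal gaps. Unless stated otherwise, $\gamma>0$.

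Formally, $p^*(\gamma)$ is the supremum of $W(x)$ over all $k$ and all optimal $k$-portfolios $x$, and $k^*(\gamma)$ is the least $k$ with $\frac{k}{2(k+1)}>p^*(\gamma)$.

\section{Preliminaries on optimal portfolios}\label{sec:prelim}

\subsection{Uniqueness and the unlimited portfolio}

As in \cite{KORT}, an optimal $k$-portfolio consists of $k$ distinct schools in $(0,1)$. Otherwise we could discard repeated entries and entries equal to $0$ or $1$, which frees an application without increasing $E$. Let $a$ be the lowest remaining school, or $1$ if none remains. Adding a small $y>0$ then changes $E$ by $\gamma c(y)-y(a-y)<0$, a contradiction.

An optimal portfolio therefore satisfies the first-order conditions
\begin{equation}\label{eq:foc}
x_{i-1}-2x_i+x_{i+1}=\Delta_i-\Delta_{i+1}=\gamma c'(x_i)\qquad(1\le i\le k).
\end{equation}
In particular, the gaps increase while $x_i>\frac23$ and are nonincreasing afterwards. The second-order conditions give more.

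\begin{lemma}\label{lem:comparison}
Let $x$ be an optimal $k$-portfolio. Suppose that real numbers $y_0,\dots,y_{k+1}$ satisfy $y_0\ge1$, $y_{k+1}\ge0$ and $y_{i-1}-2y_i+y_{i+1}\le\gamma c'(y_i)$ for $1\le i\le k$. Then $x_i\le y_i$ for $0\le i\le k+1$.
\end{lemma}
\begin{proof}
Let $d_i=\max\{x_i-y_i,0\}$, so that $d_0=d_{k+1}=0$. Whenever $d_i>0$,
\[
2d_i-d_{i-1}-d_{i+1}\le-\gamma\bigl(c'(x_i)-c'(y_i)\bigr)=-\gamma c''(x_i)d_i-3\gamma d_i^2 .
\]
The Hessian $H$ of $E$ at $x$ is positive semidefinite, and $(Hd)_i=2d_i-d_{i-1}-d_{i+1}+\gamma c''(x_i)d_i$. Hence $0\le d^{\top}Hd\le-3\gamma\sum d_i^3$, which forces $d=0$.
\end{proof}

\begin{corollary}\label{cor:limit}
The optimal $k$-portfolio $x^k$ is unique and depends continuously on $\gamma\ge0$. For $\gamma>0$, each $x_i^k$ is nondecreasing in $k$. The limit $x^\infty$ is a positive sequence that tends to $0$ and satisfies \eqref{eq:foc} for all $i\ge1$. It minimizes $E$ among nonincreasing sequences that start at $1$ and tend to $0$, and $W(x^k)\to W(x^\infty)$.
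\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:comparison} with $y$ another optimal $k$-portfolio, and then with $y=x^{k+1}$. This gives uniqueness and monotonicity. Continuity follows from uniqueness and compactness.

Comparison with the empty portfolio gives $\gamma C(x^k)\le\frac12$, so $C(x^\infty)<\infty$. Hence $x^\infty_i$ tends to $0$ or to $1$. The latter would make the sequence constant, contradicting \eqref{eq:foc}, which passes to the limit. The gaps of $x^k$ converge termwise to those of $x^\infty$, and both sum to $1$. They therefore converge in $\ell^1$, and $Q(x^k)\to Q(x^\infty)$. Finally, comparing $x^k$ with the first $k$ schools of any competing sequence $y$ gives $E(x^\infty)\le\liminf E(x^k)\le E(y)$.
\end{proof}

\subsection{Identities for the gaps}

The recurrence \eqref{eq:foc} nearly conserves a quantity. Because $c$ is a cubic, the error can be written down exactly.

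\begin{lemma}\label{lem:identities}
Let $x=x^k$ with $k\le\infty$. Put $\eta=\Delta_{k+1}^2$ if $k$ is finite, and $\eta=0$ otherwise. Let $T_i=\sum_{j>i}\Delta_j^3$ and $\bar c_i=\int_0^1c(x_i+t\Delta_i)\,dt$. For every integer $1\le i\le k+1$,
\begin{align}
\Delta_i^2&=\eta+\gamma\bigl[2c(x_i)+c'(x_i)\Delta_i-T_i\bigr]\label{eq:energy}\\
&=\eta+2\gamma\bar c_i-\gamma\bigl[T_i+\tfrac12\Delta_i^3+(\tfrac23-2m_i)\Delta_i^2\bigr].\label{eq:average}
\end{align}
Moreover,
\begin{align}
\Delta_1^2&=\eta+\gamma(\Delta_1-T_0),\label{eq:top}\\
T_0&=\eta+\frac\gamma6+\gamma\sum_{j\ge1}\Delta_j^3\bigl(3m_j-\tfrac53\bigr).\label{eq:cubes}
\end{align}
\end{lemma}
\begin{proof}
By \eqref{eq:foc}, $\Delta_j^2-\Delta_{j+1}^2=\gamma c'(x_j)(\Delta_j+\Delta_{j+1})$. Sum this over $i\le j\le k$, and use $c(0)=c'(0)=0$ together with the polynomial identity
\[
\Delta_j\bigl(c'(x_{j-1})+c'(x_j)\bigr)=2c(x_{j-1})-2c(x_j)-\Delta_j^3 .
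\]
The sum telescopes to \eqref{eq:energy}. Expanding $c$ around $x_i$ gives
\[
2\bar c_i=2c(x_i)+c'(x_i)\Delta_i+(\tfrac23-2m_i)\Delta_i^2+\tfrac12\Delta_i^3,
\]
and hence \eqref{eq:average}. Equation \eqref{eq:top} is the case $i=1$ of \eqref{eq:energy}, since
\begin{equation}\label{eq:s}
2c(1-s)+s\,c'(1-s)=s-s^3 .
\end{equation}
For \eqref{eq:cubes}, multiply \eqref{eq:average} by $\Delta_i$ and sum over $i$. Here $\sum\Delta_i\bar c_i=\int_0^1c=\frac1{12}$, and exchanging the order of summation gives $\sum_i\Delta_i(T_i+\frac12\Delta_i^3)=\sum_j\Delta_j^3(1-m_j)$.
\end{proof}

\section{The exact ceiling on a biased student's payoff}\label{sec:exact}

A bound that holds for all budgets has to allow for the possibility that some finite budget serves the student better than an unlimited one. We first rule this out, and then solve for $x^\infty$.

\subsection{The gap above the top school}

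The difficult case is the one in which the student applies above $\frac23$, where the subjective cost decreases with selectivity.

\begin{lemma}\label{lem:top}
Let $x=x^k$ with $k$ finite, and suppose that $x_1>\frac23$. Then $\Delta_1\ge\frac23\gamma$, every gap is at most $\frac13$, and $\Delta_{k+1}\le\Delta_1$.
\end{lemma}
\begin{proof}
First consider any $\gamma>0$ at which $x^k$ satisfies
\begin{equation}\label{eq:window}
\tfrac23\gamma\le\Delta_1\le\tfrac13 .
\end{equation}
The largest gap is either $\Delta_1$, or $\Delta_{j+1}$ for some $j\ge1$ with $x_j>\frac23$. In the second case let $s=1-x_j<\frac13$. Then $\Delta_j\le s$, $\gamma\le\frac32s$ and $s(1-s)\le\frac29$, so
\[
\Delta_{j+1}=\Delta_j+\gamma(1-s)(1-3s)\le s+\tfrac13(1-3s)=\tfrac13 .
\]
Thus all gaps are at most $\frac13$. The sum in \eqref{eq:cubes} is then at most $\frac19\int_{5/9}^1(3t-\frac53)\,dt=\frac8{243}$. Since $\frac16+\frac8{243}<\frac15$, we get $T_0\le\eta+\frac\gamma5$, and \eqref{eq:top} yields
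\begin{equation}\label{eq:quadratic}
(1-\gamma)\eta\le\Delta_1^2-\gamma\Delta_1+\tfrac15\gamma^2 .
\end{equation}

We now vary $\gamma$, keeping $k$ fixed. If $\Delta_1=\frac23\gamma$ for some $\gamma\in(0,\frac12]$, then \eqref{eq:window} holds and the right side of \eqref{eq:quadratic} is $(\frac15-\frac29)\gamma^2<0$. This is impossible. At $\gamma=0$ we have $\Delta_1>0$, so by continuity $\Delta_1>\frac23\gamma$ throughout $[0,\frac12]$.

In particular, all schools in the optimal portfolio for $\gamma=\frac12$ lie below $\frac23$, where $c'\ge0$. That portfolio can therefore serve as $y$ in Lemma~\ref{lem:comparison} for every $\gamma\ge\frac12$, which shows that $x_1<\frac23$ for all such $\gamma$.

So the hypothesis $x_1>\frac23$ implies both $\gamma<\frac12$ and \eqref{eq:window}. This proves the first two claims. For the third, subtract $(1-\gamma)\Delta_1^2$ from \eqref{eq:quadratic}:
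\[
(1-\gamma)(\Delta_{k+1}^2-\Delta_1^2)\le\gamma\bigl(\tfrac15\gamma-\Delta_1x_1\bigr)\le\bigl(\tfrac15-\tfrac49\bigr)\gamma^2<0.\qedhere
\]
\end{proof}

\subsection{More applications always help}

\begin{proposition}\label{prop:monotone}
For every $\gamma>0$ and $k\ge2$, we have $W(x^k)>W(x^{k-1})$.
\end{proposition}
\begin{proof}
Let $x=x^k$, $y=x^{k-1}$ and $u=x-y$. Then $u\ge0$ by Corollary~\ref{cor:limit}, and $u_0=u_{k+1}=0<u_k$. Writing $\Delta_i$ for the gaps of $x$, the gaps of $y$ are $\Delta_i+u_i-u_{i-1}$. Hence
\[
Q(y)-Q(x)=2\sum_{i=1}^ku_i(\Delta_i-\Delta_{i+1})+\sum_{i=1}^{k+1}(u_i-u_{i-1})^2 .
\]
The second sum is positive, so it suffices to show that the first is nonnegative. If $x_1\le\frac23$, this holds term by term.

Otherwise, let $\ell$ be the last index with $x_\ell>\frac23$. Lemma~\ref{lem:top} applies, and $\ell<k$ because $x_k=\Delta_{k+1}\le\frac13$. Set $x_{-1}=2-x_1-\gamma$, so that $x_{-1}-2x_0+x_1=\gamma c'(x_0)$, and put $z_i=x_{i-1}-x_{i+1}$ for $0\le i\le k$. Then
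\[
z_0=2\Delta_1-\gamma\ge\gamma/3,\qquad z_i=\Delta_i+\Delta_{i+1}>0\quad(1\le i\le k).
\]

We claim that $\theta_i=u_i/z_i$ is nondecreasing. For $1\le i\le k-1$, the first-order conditions give
\begin{align}
u_{i-1}-2u_i+u_{i+1}&=\gamma(2-3x_i-3y_i)u_i\ \ge\ \gamma c''(x_i)u_i,\label{eq:u}\\
z_{i-1}-2z_i+z_{i+1}&=\gamma(2-3x_{i-1}-3x_{i+1})z_i=\gamma\bigl(c''(x_i)-3\gamma c'(x_i)\bigr)z_i.\notag
\end{align}
Therefore $\omega_i=u_{i+1}z_i-u_iz_{i+1}$ satisfies
\[
\omega_0\ge\tfrac13\gamma u_1,\qquad \omega_i-\omega_{i-1}\ge3\gamma^2c'(x_i)u_iz_i .
\]
The last expression can be negative only for $i\le\ell$. For these indices the middle expression in \eqref{eq:u} is nonpositive, so $u_i\le iu_1$ by concavity. The gaps increase in this range, so $i\Delta_1\le s_i$, where $s_i=1-x_i<\frac13$. The AM--GM inequality for $4s$, $1-s$ and $1-3s$ gives $s(1-s)(1-3s)\le\frac2{27}$ on $[0,\frac13]$. Thus, for $i\le\ell$,
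\[
-c'(x_i)u_i\le\frac{s_i(1-s_i)(1-3s_i)}{\Delta_1}\,u_1\le\frac{u_1}{9\gamma}.
\]
Also $\sum_{i=1}^{\ell}z_i=x_0+x_1-x_\ell-x_{\ell+1}\le1$, because $x_\ell>\frac23$ and $x_{\ell+1}>\frac13$. It follows that $\omega_i\ge\frac13\gamma u_1-3\gamma^2\cdot\frac{u_1}{9\gamma}=0$ for $0\le i\le k-1$, which proves the claim.

Finally, $\Delta_i^2-\Delta_{i+1}^2$ is negative for $i\le\ell$ and nonnegative for $\ell<i\le k$. By the claim and Lemma~\ref{lem:top},
\[
\sum_{i=1}^ku_i(\Delta_i-\Delta_{i+1})=\sum_{i=1}^k\theta_i(\Delta_i^2-\Delta_{i+1}^2)\ge\theta_\ell(\Delta_1^2-\Delta_{k+1}^2)\ge0.\qedhere
\]
\end{proof}

\subsection{Solving for the unlimited portfolio}

Let $\beta=1+\gamma+\sqrt{\gamma^2+2\gamma}$, so that $\beta+\beta^{-1}=2+2\gamma$. Define
\[
\phi(t)=\sum_{n\ge1}a_nt^n,\qquad a_1=1,\qquad
a_n=\frac{-3\gamma}{\beta^n+\beta^{-n}-2-2\gamma}\sum_{j=1}^{n-1}a_ja_{n-j}\quad(n\ge2).
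\]

\begin{theorem}\label{thm:exact}
For every $\gamma>0$, the function $\phi$ is entire, the equation $\phi(t)=1$ has a least positive root $t_\gamma$, and $x_i^\infty=\phi(t_\gamma\beta^{-i})$ for all $i\ge0$. Let
\[
Q_\gamma=\sum_{j,n\ge1}a_ja_n\,t_\gamma^{\,j+n}\,\frac{(\beta^j-1)(\beta^n-1)}{\beta^{j+n}-1}.
\]
As her budget grows, the payoff of a $\gamma$-biased student increases strictly to $p^*(\gamma)$, and
\[
p^*(\gamma)=\frac{1-Q_\gamma}{2},\qquad k^*(\gamma)=\left\lfloor\frac1{Q_\gamma}\right\rfloor .
\]
\end{theorem}
\begin{proof}
The factors in front of the sums defining $a_n$ are bounded in absolute value by some constant $A$. Comparison with the Catalan recurrence gives $|a_n|\le(4A)^{n-1}$, so $\phi$ converges near $0$. There it satisfies
\begin{equation}\label{eq:functional}
\phi(\beta t)-2\phi(t)+\phi(t/\beta)=\gamma c'(\phi(t)).
\end{equation}
This equation continues $\phi$ analytically from any disk around $0$ to one that is $\beta$ times larger, so $\phi$ is entire. It also shows that $i\mapsto\phi(t\beta^{-i})$ solves the recurrence \eqref{eq:foc} for every $t$.

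Write $x=x^\infty$. Since $\phi(0)=0$ and $\phi'(0)=1$, for large $n$ there is $s>0$ such that $\phi(s)=x_n$ and $\phi<\frac13$ on $[0,s]$. Put $t=\beta^ns$, $y_i=\phi(t\beta^{-i})$ and $e_i=x_i-y_i$. Then $e_n=0$, $e_i\to0$, and
\[
e_{i-1}+e_{i+1}=\bigl(2+\gamma(2-3x_i-3y_i)\bigr)e_i .
\]
The coefficient on the right exceeds $2$ for $i\ge n$, so $|e_i|$ cannot have a positive maximum over $i\ge n$. Hence $e_i=0$ for $i\ge n$, and running the recurrence backwards gives $e_i=0$ for all $i\ge0$. In particular, $\phi(t)=1$.

Let $t'$ be any positive root of $\phi=1$. Since $\phi(t'\beta^{-k-1})>0$ for large $k$, Lemma~\ref{lem:comparison} gives $x_i^k\le\phi(t'\beta^{-i})$ for each fixed $i$ and all large $k$. So $\phi(t\beta^{-i})\le\phi(t'\beta^{-i})$. Multiplying by $\beta^i$ and letting $i\to\infty$ shows that $t\le t'$. Thus $t=t_\gamma$.

We now have $\Delta_i=\sum_na_nt_\gamma^n(\beta^n-1)\beta^{-ni}$. Squaring and summing over $i\ge1$ gives $Q(x^\infty)=Q_\gamma$; the series converge absolutely because $\phi$ is entire. Proposition~\ref{prop:monotone} and Corollary~\ref{cor:limit} give the statement about $p^*$. Finally, $\frac{k}{2(k+1)}>\frac{1-Q_\gamma}2$ exactly when $k+1>1/Q_\gamma$.
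\end{proof}

\section{How many rational applications does it take?}\label{sec:sqrt}

We next turn the exact solution into an elementary estimate. Throughout this section $x=x^\infty$ and $Q=Q_\gamma$, and we write
\[
r_i=\Delta_i-\Delta_{i+1}=\gamma c'(x_i),\qquad
\sigma=\int_0^1\sqrt{2\gamma c(t)}\,dt=\frac4{15}\sqrt{2\gamma},\qquad
N=\frac1\sigma=\frac{15}{\sqrt{32\gamma}} .
\]
Note that $\gamma N^2=\frac{225}{32}$.

\subsection{Bounding the loss from both sides}

\begin{proposition}\label{prop:upper}
For every $\gamma>0$, we have $Q<\sigma+4\sigma^3$. Consequently, $1/Q>N-\min\{1,4/N\}$.
\end{proposition}
\begin{proof}
Let $X(t)=1$ for $t\le0$ and $X(t)=\cosh^{-2}(t\sqrt{\gamma/2})$ for $t\ge0$. Then $X'=-\sqrt{2\gamma c(X)}$, so
\[
\int_0^\infty X'(t)^2\,dt=\int_0^\infty2\gamma c(X(t))\,dt=\sigma .
\]
Consider the portfolio $y_i=X(i-\xi)$, with $\xi$ uniform on $[0,1]$. Cauchy--Schwarz on each gap gives $Q(y)\le\sigma$, and the expectation of $2\gamma C(y)$ is $\sigma$. Since $x$ minimizes $E$,
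\begin{equation}\label{eq:trial}
Q+2\gamma C(x)\le2\sigma .
\end{equation}

By \eqref{eq:energy}, $\Delta_i\Delta_{i+1}=\Delta_i^2-r_i\Delta_i\le2\gamma c(x_i)$. Summing over $i$ gives $Q-\frac12(\Delta_1^2+\sum r_i^2)\le2\gamma C(x)$. Together with \eqref{eq:trial}, this yields
\[
Q\le\sigma+\tfrac14\Bigl(\Delta_1^2+\sum_{i\ge1}r_i^2\Bigr).
\]
Let $D$ be the largest gap. By \eqref{eq:top} we have $\Delta_1\le\gamma$. So the sequence $0,\Delta_1,\Delta_2,\dots$ rises to $D$ in steps of size at most $\gamma$, and then falls to $0$ in steps of size at most $\gamma/3$. Its squared steps sum to at most $\frac43\gamma D$, and hence $Q\le\sigma+\frac13\gamma D$.

It remains to bound $D$. By \eqref{eq:energy}, $\Delta_i^2/\gamma\le2c(x_i)+c'(x_i)\Delta_i$. For fixed $x_i$, the right side is affine in $\Delta_i\in[0,1-x_i]$. At the left endpoint it is at most $\frac8{27}$. At the right endpoint it is at most $\max_{0\le s\le1}(s-s^3)<\frac25$, by \eqref{eq:s}. Thus $D^2\le\frac25\gamma=\frac{45}{16}\sigma^2$, and
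\[
\tfrac13\gamma D\le\frac{75\sqrt{45}}{128}\,\sigma^3<4\sigma^3 .
\]
Taking reciprocals gives $1/Q>N-\frac{4N}{N^2+4}$, and $\frac{4N}{N^2+4}\le\min\{1,4/N\}$.
\end{proof}

\begin{proposition}\label{prop:lower}
For every $\gamma>0$, we have $1/Q<N+\min\{1,5/N\}$.
\end{proposition}
\begin{proof}
Jensen's inequality on each gap gives $\sigma\le\sum\Delta_i\sqrt{2\gamma\bar c_i}$. By Cauchy--Schwarz, $\sigma^2\le Q\sum2\gamma\bar c_i$. Summing \eqref{eq:average} over $i$, we obtain
\begin{equation}\label{eq:B}
\sigma^2\le Q(Q+\gamma B),\qquad\text{where }B=\sum_{i\ge1}\Delta_i^2\Bigl[(i-\tfrac12)\Delta_i+\tfrac23-2m_i\Bigr].
\end{equation}

\emph{Case 1: $x_1\le\frac23$.} The gaps are nonincreasing, so $(i-\frac12)\Delta_i\le1-m_i$. Both $\Delta_i$ and $m_i$ are nonincreasing, so Chebyshev's sum inequality with weights $\Delta_i$ gives $\sum\Delta_i^2m_i\ge Q/2$. Hence
\[
B\le\sum\Delta_i^2(\tfrac53-3m_i)\le Q/6 .
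\]
By \eqref{eq:B}, $Q^{-2}\le N^2(1+\frac\gamma6)=N^2+\frac{75}{64}$, so $1/Q\le N+\frac{75}{128N}$. This suffices when $N\ge1$.

Suppose that $N<1$. Deleting $x_1$ cannot decrease $E$, so $\gamma c(x_1)\le\Delta_1\Delta_2\le(1-x_1)x_1$. Thus $x_1\le1/\gamma<N/4$, and
\[
Q\ge(1-x_1)^2>1-\frac N2\ge\frac1{1+N}.
\]

\emph{Case 2: $x_1>\frac23$.} Lemma~\ref{lem:top} applies to $x^k$ for all large $k$, so $\Delta_1\ge\frac23\gamma$. We claim that the numbers $b_i=2(1-m_i)-(i-\frac12)\Delta_i$ are nonnegative. We have
\[
b_1=\tfrac12\Delta_1,\qquad b_{i+1}-b_i=\Delta_i+(i-\tfrac12)r_i .
\]
The increment is nonnegative if $r_i\ge0$. If $r_i<0$, then $x_i>\frac23$, so $r_j\le r_i$ for all $j<i$. Also $\Delta_1\ge\frac12\gamma\ge\frac12|r_i|$. Hence $\Delta_i=\Delta_1-\sum_{j<i}r_j\ge(i-\frac12)|r_i|$, and the increment is again nonnegative. This proves the claim, which gives
\[
B\le\sum\Delta_i^2(\tfrac83-4m_i)=\tfrac43Q+\tfrac23\sum c''(m_i)\Delta_i^2 .
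\]
Summation by parts shows that
\[
\sum c''(m_i)\Delta_i^2=\sum\Delta_i\bigl(c'(x_{i-1})-c'(x_i)\bigr)=-\Delta_1-\gamma\sum c'(x_i)^2\le-\tfrac23\gamma .
\]
Thus $B\le\frac43Q-\frac49\gamma$, and we use this in \eqref{eq:B} in two ways. Dropping the negative term gives $Q^{-2}\le N^2+\frac{75}8$, so $1/Q<N+5/N$. Completing the square gives $\gamma B\le Q^2$, so
\[
N\ge Q^{-1}(1+Q)^{-1/2}\ge Q^{-1}-\tfrac12.\qedhere
\]
\end{proof}

\subsection{The square-root law}

\begin{theorem}\label{thm:sqrt}
For every $\gamma>0$,
\[
\left|\frac1{1-2p^*(\gamma)}-\frac{15}{\sqrt{32\gamma}}\right|<\min\{1,2\sqrt\gamma\},
\]
and the constant $1$ cannot be lowered. Consequently, $k^*(\gamma)$ differs from $\lfloor15/\sqrt{32\gamma}\rfloor$ by at most one, and a rational student with $\lceil15/\sqrt{32\gamma}\rceil$ applications strictly outperforms a $\gamma$-biased student with any budget. As $\gamma\to0$,
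\[
p^*(\gamma)=\frac12-\frac{2\sqrt2}{15}\sqrt\gamma+O(\gamma^{3/2}).
\]
\end{theorem}
\begin{proof}
Combine Theorem~\ref{thm:exact} with Propositions~\ref{prop:upper} and~\ref{prop:lower}, noting that $5/N=\sqrt{32\gamma}/3<2\sqrt\gamma$. The constant $1$ is optimal because $1/Q\ge1$ always holds, while $N\to0$ as $\gamma\to\infty$.
\end{proof}

The table below compares the estimate with the payoffs computed for $k=100$ in \cite[Appendix B]{KORT}. No proof relies on these values.
\begin{center}
\begin{tabular}{lrrrrr}
\toprule
$\gamma$ & 0.01 & 0.05 & 0.1 & 0.2 & 0.5\\
\midrule
$1/(1-2W(x^{100}))$ & 26.50 & 11.82 & 8.32 & 5.82 & 3.48\\
$15/\sqrt{32\gamma}$ & 26.52 & 11.86 & 8.39 & 5.93 & 3.75\\
\bottomrule
\end{tabular}
\end{center}

\section{Beyond uniform strengths and linear values}\label{sec:general}

When the student's strength has a continuous distribution, we can replace it by its quantile and label each school by the probability $x$ that it rejects her. A market is then described by the value $v(x)$ of school $x$. In the general model of \cite{KORT}, applying to this school has subjective cost $\gamma w(x)$, where
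\[
w(x)=x(1-x)v(x).
\]

\begin{remark}
Proposition~\ref{prop:monotone} does not hold in every market. Take $\gamma=10^{-3}$ and just four schools, at $x=0,\,0.1,\,0.5,\,0.9$, with values $10^5$ plus $0,\,20,\,70,\,180$ respectively. Their subjective costs are within $0.02$ of $0,\,9,\,25,\,9$. With two applications the student chooses $\{0,0.5\}$, and her payoff is $10^5+35$. With three she chooses $\{0,0.1,0.9\}$, and her payoff falls to $10^5+34$.
\end{remark}

From now on, let $v:[0,1]\to[0,\infty)$ be continuous, nondecreasing and nonconstant, and let $v'$ be its derivative, which exists almost everywhere. A student who knew her strength would obtain $V=\int_0^1v$. For a finite set $P$ of schools, let $L(P)\ge0$ be $V$ minus the payoff of $P$, and write $g(P)=\sum_{x\in P}g(x)$ for any function $g$. An optimal $k$-portfolio minimizes $L(P)+\gamma w(P)$ subject to $|P|\le k$. One exists by compactness, but it need not be unique.

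Let $p_v^*(\gamma)$ be the supremum of the payoffs of optimal portfolios over all budgets. Let $k_v^*(\gamma)$ be the least budget with which a rational student exceeds it. Define
\[
S=\int_0^1\sqrt{v'},\qquad F(\mu)=\int_0^1\sqrt{2v'(w+\mu)}\quad(\mu\ge0),\qquad
K(\mu)=\int_0^1\sqrt{\frac{v'}{2(w+\mu)}}\quad(\mu>0).
\]
Appendix~\ref{app:proof} proves the following lemma.

\begin{lemma}\label{lem:quant}
Let $g\ge0$ be continuous on $[0,1]$, and let $J(g)=\int_0^1\sqrt{2v'g}$. As $\gamma\to0$,
\[
\inf_P\,\bigl[L(P)+\gamma g(P)\bigr]=(J(g)+o(1))\sqrt\gamma .
\]
Call portfolios $P_\gamma$, given along a sequence $\gamma\to0$, \emph{near-optimal for $g$} if they attain this infimum up to $o(\sqrt\gamma)$. Such portfolios satisfy $L(P_\gamma)/\sqrt\gamma\to J(g)/2$. If $g>0$ on $[0,1]$, they also satisfy $\sqrt\gamma\,|P_\gamma|\to\int_0^1\sqrt{v'/(2g)}$.
\end{lemma}

\begin{theorem}\label{thm:general}
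For every market $v$ as above, the following hold.
\begin{enumerate}
\item For every $\gamma>0$, we have $p_v^*(\gamma)<V$ and $k_v^*(\gamma)<\infty$.
\item Let $\gamma\to0$ and $k\sqrt\gamma\to\kappa\in(0,\infty]$, and put $\mu=\inf\{\nu>0:K(\nu)\le\kappa\}$. Every choice of optimal $k$-portfolios $P$ satisfies $L(P)/\sqrt\gamma\to F(\mu)/2$.
\item As $\gamma\to0$,
\[
V-p_v^*(\gamma)=\Bigl(\frac{F(0)}2+o(1)\Bigr)\sqrt\gamma .
\]
If $S>0$, then $F(0)>0$ and $k_v^*(\gamma)\sim S^2/(F(0)\sqrt\gamma)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Choose a compact interval $I\subset(0,1)$ on which $v$ is positive and nonconstant. Comparison with the empty portfolio shows that $\gamma w(P)\le V$ for every optimal $P$. So $P$ has at most $n=\lfloor V/(\gamma\min_Iw)\rfloor$ schools in $I$. Divide $I$ into $n+1$ intervals on each of which $v$ is nonconstant. One of them, say $[a,b]$, has no school of $P$ in its interior, and then $L(P)\ge\int_a^b(v(s)-v(a))\,ds$. The least of these $n+1$ integrals is positive and does not depend on $P$. On the other hand, the loss of $k$ equally spaced applications tends to $0$.

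(2) The function $K$ is continuous, tends to $0$ at infinity, and is either strictly decreasing or identically zero. So $\mu$ is finite, and $K(\nu)<\kappa$ for every $\nu>\mu$. By Lemma~\ref{lem:quant}, near-optimal portfolios for $w+\nu$ have $(K(\nu)+o(1))/\sqrt\gamma$ schools, so they eventually fit within the budget. Comparing $P$ with them gives
\[
\limsup\frac{L(P)+\gamma w(P)}{\sqrt\gamma}\le F(\nu)-\nu K(\nu).
\]
Let $\nu$ decrease to $\mu$. If $\mu=0$, we conclude that $P$ is near-optimal for $w$. If $\mu>0$, then $K(\mu)=\kappa$, and adding $\mu\sqrt\gamma\,|P|\le\mu\kappa+o(1)$ shows that $P$ is near-optimal for $w+\mu$. In both cases the lemma gives the limit.

(3) Part (2) with $\kappa=\infty$ gives the upper bound on $V-p_v^*(\gamma)$. If $S=0$, then $F(0)=0$ and we are done. Suppose that $S>0$. Then $F(0)>0$, since $w>0$ at every interior point where $v'>0$.

Let $L_k$ be the least loss attainable with $k$ applications. We apply Lemma~\ref{lem:quant} with $g=1$. Taking its parameter to be $S^2/(2k^2)$ gives $L_k\ge(S^2+o(1))/(2k)$. Taking the parameter to be $(1+\varepsilon)^2S^2/(2k^2)$ gives portfolios with $(1+o(1))k/(1+\varepsilon)$ schools and loss $(1+\varepsilon+o(1))S^2/(2k)$. Hence $kL_k\to S^2/2$. As $L_k$ is nonincreasing, we also have $\inf_{k\ge1}kL_k>0$.

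Now take any optimal portfolios $P$ along a sequence $\gamma\to0$, and pass to a subsequence on which $k\sqrt\gamma\to\kappa\in[0,\infty]$. If $\kappa>0$, then $L(P)/\sqrt\gamma\to F(\mu)/2\ge F(0)/2$. If $\kappa=0$, then $L(P)/\sqrt\gamma\ge L_k/\sqrt\gamma\to\infty$. This proves the lower bound. The formula for $k_v^*(\gamma)$ follows, since it is the least $k$ with $L_k<V-p_v^*(\gamma)$.
\end{proof}

\section{Overshooting does not begin at $2/3$}\label{sec:over}

We return to $v(x)=x$. Application $i$ \emph{overshoots} if it lies above its rational position $q_i=\frac{k+1-i}{k+1}$, and \emph{undershoots} if it lies below. It is conjectured in \cite[Section 7.2]{KORT} that, for large $k$ and then sufficiently small $\gamma$, essentially all applications with rational position above $\frac23$ overshoot. The subjective cost does push these applications upward. However, the applications below them move down and pull them along, so the threshold is higher.

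\begin{theorem}\label{thm:over}
Fix $k$. As $\gamma\to0$,
\[
x_i^k=q_i+\gamma\,\frac{q_i(1-q_i)}{12}\Bigl[(k+1)^2(3q_i^2-q_i-1)-3\Bigr]+O(\gamma^2).
\]
Let $\tau_k=\frac16\bigl(1+\sqrt{13+36/(k+1)^2}\,\bigr)$. For all sufficiently small $\gamma>0$, application $i$ overshoots if $q_i>\tau_k$ and undershoots if $q_i<\tau_k$.
\end{theorem}
\begin{proof}
At $\gamma=0$, the system \eqref{eq:foc} is linear and nonsingular. By the implicit function theorem and the continuity in Corollary~\ref{cor:limit}, $x^k$ is smooth in $\gamma$ near $0$. Its derivative $d$ at $0$ is the unique solution of
\[
d_{i-1}-2d_i+d_{i+1}=2q_i-3q_i^2,\qquad d_0=d_{k+1}=0 .
\]
Let $n=k+1$. The second differences of $q^2$, $q^3$ and $q^4$ with step $1/n$ are $2/n^2$, $6q/n^2$ and $12q^2/n^2+2/n^4$. Therefore
\[
d_i=n^2\Bigl(\frac{q_i^3}3-\frac{q_i^4}4-\frac{q_i}{12}\Bigr)+\frac{q_i^2-q_i}4,
\]
which factors as stated. The bracketed quadratic has $\tau_k$ as its only positive root.
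\end{proof}

The thresholds $\tau_k$ decrease to $(1+\sqrt{13})/6\approx0.768$. For large $k$, about a tenth of all applications therefore have rational position above $\frac23$ and still undershoot, contrary to the conjecture.

\section{Conclusion}

In the model of Kleinberg, Oren, Ryu and Tardos, an unlimited budget is worth about $15/\sqrt{32\gamma}$ rational applications to a $\gamma$-biased student. A small bias thus costs much more than its size suggests, and the same square-root law governs general continuous markets.

Two questions remain. Our formula for general markets is asymptotic, and it would be useful to know which markets share the property that more applications always help. It is also open how the exponent changes when schools observe separate noisy signals of the student's strength.

\appendix
\section{Deferred proof from Section~\ref{sec:general}}\label{app:proof}

\begin{proof}[Proof of Lemma~\ref{lem:quant}]
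Adding school $0$ does not increase $L$ and costs only $O(\gamma)$. To estimate the infimum, we may therefore assume that $0\in P$. The points of $P$ divide $[0,1)$ into cells $[a,b)$. If $b(t)$ denotes the right endpoint of the cell containing $t$, then
\begin{equation}\label{eq:cells}
L(P)=\sum_{[a,b)}\int_a^b\bigl(v(s)-v(a)\bigr)\,ds=\int_0^1\bigl(b(t)-t\bigr)\,dv(t).
\end{equation}

\emph{Lower bound.} Take any $\gamma_n\to0$ and any portfolios $P_n$ containing $0$. Let $[a_n,b_n)$ be the cell of $P_n$ that contains $t$, and put
\[
G_n(t)=\frac{\int_{a_n}^{b_n}(v(s)-v(a_n))\,ds+\gamma_ng(a_n)}{(b_n-a_n)\sqrt{\gamma_n}}\ \ge0 .
\]
Then $\int_0^1G_n\le(L(P_n)+\gamma_ng(P_n))/\sqrt{\gamma_n}$. By Fatou's lemma, it suffices to show that $\liminf G_n(t)\ge\sqrt{2v'(t)g(t)}$ at each $t\in(0,1)$ with $0<v'(t)<\infty$.

Pass to a subsequence that attains the lower limit and along which $a_n\to a$ and $b_n\to b$. If $a<b$, then $v$ is nonconstant on $[a,b]$, because this interval contains $t$. The numerator then has a positive limit, and $G_n(t)\to\infty$. If $a=b=t$, differentiability at $t$ shows that the integral in the numerator is $(\frac12v'(t)+o(1))(b_n-a_n)^2$. Since $g(a_n)\to g(t)$, the AM--GM inequality gives the bound.

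\emph{Upper bound.} Let $\rho>0$ be continuous on $[0,1]$, and let $R(x)=\int_0^x\rho$. Draw $\xi$ uniformly from $[0,1]$, and take
\[
P=\{0\}\cup\{x\in[0,1]:R(x)/\sqrt\gamma\in\xi+\mathbb Z\}.
\]
The expectation of $g(P)$ is $g(0)+\gamma^{-1/2}\int g\rho$. For each $t$, the quantity $R(b(t))-R(t)$ is at most $\sqrt\gamma$ and has expectation at most $\sqrt\gamma/2$. By uniform continuity of $\rho$, the expectation of $b(t)-t$ is at most $(1+o(1))\sqrt\gamma/(2\rho(t))$, uniformly in $t$. So \eqref{eq:cells} gives
\begin{equation}\label{eq:density}
\limsup_{\gamma\to0}\ \frac{\inf_P[L(P)+\gamma g(P)]}{\sqrt\gamma}\le\int_0^1g\rho\,dx+\int_0^1\frac{dv}{2\rho}.
\end{equation}

Fix $A\ge1$. Every Borel function $\rho$ with values in $[1/A,A]$ is a limit in $L^1(dx+dv)$ of continuous functions with values in the same interval, so \eqref{eq:density} holds for it too. Set $\rho=A$ on a Lebesgue null set carrying the singular part of $dv$. Elsewhere, choose $\rho$ pointwise to minimize $g\rho+v'/(2\rho)$. The right side of \eqref{eq:density} is then at most
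\[
\int_0^1\min_{1/A\le\rho\le A}\Bigl(g\rho+\frac{v'}{2\rho}\Bigr)dx+\frac{v(1)}{2A}.
\]
The integrand is dominated by $g+v'/2$ and decreases to $\sqrt{2v'g}$ as $A\to\infty$. So this bound tends to $J(g)$.

\emph{Near-optimal portfolios.} Let $P_\gamma$ be near-optimal for $g$. Let $f$ be continuous, with $g+\varepsilon f\ge0$ for all small $|\varepsilon|$. Applying the first statement to $g+\varepsilon f$ and subtracting gives
\[
\liminf\ \varepsilon\sqrt\gamma\,f(P_\gamma)\ge J(g+\varepsilon f)-J(g).
\]
Let $\varepsilon$ tend to $0$ from each side. We find that $\sqrt\gamma\,f(P_\gamma)$ converges to the derivative of $J(g+\varepsilon f)$ at $\varepsilon=0$, whenever that derivative exists. For $f=g$ the derivative is $J(g)/2$, and hence $L(P_\gamma)/\sqrt\gamma\to J(g)-J(g)/2=J(g)/2$. For $g>0$ and $f=1$ the derivative is $\int_0^1\sqrt{v'/(2g)}$, which gives the last claim.
\end{proof}

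\end{document}
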